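# Recovering an enzyme mechanism from sampled product times: a sharp √n threshold and efficient estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

A fixed number of enzymes convert $n$ substrate molecules through a chain of hidden intermediates, and we observe a random sample of $k$ product formation times. Ganguly and KhudaBukhsh proposed a product-form likelihood for the two Michaelis–Menten constants and proved consistency for data from a reduced particle system. We treat the actual multiscale reaction network and find a phase transition at $k\asymp\sqrt n$.

If $k\ll\sqrt n$, the sample is asymptotically i.i.d. in total variation and reveals nothing beyond those two constants. If $k\gg\sqrt n$, it determines the whole mechanism: the number of enzymes, the number of intermediates, and every microscopic rate constant. The optimal rate for the microscopic parameters is $\sqrt n/k$. For $\sqrt n\ll k\ll n$ we find the exact local minimax bound and an estimator attaining it. The product-form estimator remains efficient for the Michaelis–Menten constants for all $k=o(n)$, even when the true law of the sample is asymptotically singular to the product law.

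## 1. Introduction

### 1.1 Model and data

Consider the network
$$S+E\ \underset{\kappa_{-1}}{\overset{\kappa_1}{\rightleftharpoons}}\ C_1\ \underset{\kappa_{-2}}{\overset{\kappa_2}{\rightleftharpoons}}\ \cdots\ \underset{\kappa_{-r}}{\overset{\kappa_r}{\rightleftharpoons}}\ C_r\ \xrightarrow{\kappa_P}\ P+E$$
in the quasi-steady-state scaling of [GK]. A *mechanism* is $m=(J,r,\kappa)$, where $J\ge1$ is the number of enzymes, $r\ge1$, and $\kappa\in(0,\infty)^{2r+1}$. Convergence $m_n\to m$ means that $(J_n,r_n)=(J,r)$ eventually and the rates converge.

We use the fast time $u=nt$. Each enzyme has a state in $\{0,\dots,r\}$, with $0$ meaning free. It makes the following jumps:

- $0\to1$ at rate $\kappa_1S(u)/n$;
- $i-1\to i$ at rate $\kappa_i$, for $2\le i\le r$;
- $i\to i-1$ at rate $\kappa_{-i}$, for $1\le i\le r$;
- $r\to0$ at rate $\kappa_P$, releasing a product.

Let $X(u)\in\mathcal X=\{0,\dots,r\}^J$ be the state of the enzymes and $N(u)$ the number of releases. The free substrate count $S(u)$ is $n-N(u)$ minus the number of bound enzymes. Initially all enzymes are free.

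Fix $T>0$ and put $N=N(nT)$. The data $\{t_i\}\subset[0,T]$ are a uniformly chosen subset of size $\bar k=k\wedge N$ of the release times, recorded in the original time $t$. Their law is $\mathcal L^m_{n,k}$. Throughout, $n$ and $T$ are known, $k=k_n\to\infty$ and $k\le n$.

Let $Q_y$ be the generator of $X$ when $S/n$ is frozen at $y$, and let $\pi_y$ be its stationary row vector. Let $D$ be the nonnegative matrix of release rates and $a=D\mathbf 1$. The mean release rate has the Michaelis–Menten form [GK]
$$h(y)=\pi_ya=\frac{\theta_1y}{\theta_2+y}.$$
Define
$$z'=-h(z),\quad z(0)=1,\qquad \Phi=1-z(T),\qquad \varphi_\theta(t)=h(z(t))/\Phi .$$
Then $\varphi_\theta$ is a probability density on $[0,T]$.

The reduction to $\theta=(\theta_1,\theta_2)$ forgets $J$, $r$ and the $2r-1$ ratios
$$\eta=(\kappa_{-1},\kappa_2,\kappa_{-2},\dots,\kappa_r,\kappa_{-r})/\kappa_P .$$
The function $h$ is homogeneous of degree one in $\kappa$, and depends on $\kappa_1,y$ only through $\kappa_1y$. Hence $\theta_1=J\kappa_P\zeta_1(\eta)$ and $\theta_2=\kappa_P\zeta_2(\eta)/\kappa_1$, with $\zeta_1,\zeta_2$ smooth and positive. For fixed $(J,r)$, the map $\kappa\mapsto(\theta,\eta)$ is therefore a diffeomorphism of $(0,\infty)^{2r+1}$.

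Our results are expressed through the pair correlation function:
$$\gamma(y,s)=\frac{\pi_yDe^{sQ_y}a}{h(y)^2},\qquad g_m(t,s)=\gamma(z(t),s),\qquad q_m(t,s)=\varphi_\theta(t)^2g_m(t,s).$$
Write $q_m(\psi)=\int_0^T\!\int_0^\infty\psi q_m\,ds\,dt$. In the coordinates $(\theta,\eta)$, put
$$I_1=\int_0^T(\partial_\theta\log\varphi_\theta)^{\otimes2}\varphi_\theta\,dt,\qquad I_2=q_m\big((\partial_\eta\log g_m)^{\otimes2}\big).$$
Proposition 5 shows that both matrices are positive definite.

### 1.2 Previous results

Ganguly and KhudaBukhsh [GK] proved the averaging principle $S(nt)/n\to z(t)$. For a compact $\Theta\subset(0,\infty)^2$ they introduced
$$\hat\theta=\arg\max_{\theta\in\Theta}\sum_i\log\varphi_\theta(t_i).\tag{1}$$
They proved that $\hat\theta$ is consistent when the data come from a *surrogate* particle system, in which $S$ is a pure death process of rate $h(S/n)$ in fast time. For that system they also proved propagation of chaos for $k=o(\sqrt n)$ particles in Kolmogorov distance. Their inference results do not cover the actual network, limit distributions, or parameters other than $\theta$.

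Ganguly and Kang [GKa] later proved consistency under a full multiscale model of glycolysis. Their data are slow trajectories and their targets are the reduced parameters. Dutta et al. [DIKR] justify a product likelihood in epidemic models for a fixed sample size.

It is known that fluctuations carry mechanistic information. Moments of turnover times constrain the number of intermediates [BS]. Turnovers of several enzymes are anticorrelated [SGAD]. The rates of certain unbranched chains are rational functions of the parameters of an exactly known waiting-time law [RGS]. Inference for renewal processes thinned with a fixed probability is studied in [AP]. In our problem the enzymes are unlabelled, they interact through a depleting substrate, and the observed fraction of turnovers may tend to zero.

### 1.3 New results

Let $\|\cdot\|_{\rm TV}\in[0,1]$ denote total variation distance. All samples are regarded as unordered.

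**Theorem 1 (the threshold).** Fix a mechanism $m$ with reduced parameter $\theta$.

(a) The distance $\|\mathcal L^m_{n,k}-\varphi_\theta^{\otimes k}\|_{\rm TV}$ tends to $0$ if and only if $k/\sqrt n\to0$. It tends to $1$ if $k/\sqrt n\to\infty$.

(b) The same holds with $\varphi_\theta^{\otimes k}$ replaced by the law of the sample from the surrogate system of [GK].

(c) Let $m'\ne m$ be any mechanism with the same $\theta$. Then $\|\mathcal L^m_{n,k}-\mathcal L^{m'}_{n,k}\|_{\rm TV}$ tends to $0$ if $k=o(\sqrt n)$, has $\limsup$ less than $1$ if $k=O(\sqrt n)$, and tends to $1$ if $k/\sqrt n\to\infty$.

**Theorem 2 (recovery of the mechanism).** Let the data have law $\mathcal L^{m_n}_{n,k}$, where $m_n\to m$ and the reduced parameter $\theta$ of $m$ is interior to $\Theta$. Let $(\theta_n,\eta_n)$ be the coordinates of $m_n$.

(a) The sequence $\sqrt k(\hat\theta-\theta_n)$ is tight. If $k=o(n)$, it converges in law to $\mathcal N(0,I_1^{-1})$.

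(b) Suppose $k/\sqrt n\to\infty$. The estimators $\hat J,\hat r,\hat\eta$ of Section 4, which use no prior bounds on $J,r,\eta$, satisfy
$$\mathbb P(\hat J=J,\ \hat r=r)\to1,\qquad \hat\eta-\eta_n=O_P(\sqrt n/k).$$
Thus all $2r+1$ rate constants are recovered with error $O_P(\sqrt n/k)$. If also $k=o(n)$, then
$$\Big(\sqrt k(\hat\theta-\theta_n),\ \tfrac{k}{\sqrt n}(\hat\eta-\eta_n)\Big)\Rightarrow Z\sim\mathcal N\big(0,\ I_1^{-1}\oplus I_2^{-1}\big).$$

**Theorem 3 (optimality).** Fix $m$. For $b=(b_1,b_2)$, let $m_{n,b}$ have the same $J,r$ and the coordinates $\theta_{n,b}=\theta+b_1/\sqrt k$, $\eta_{n,b}=\eta+b_2\sqrt n/k$. Let $\ell\ge0$ be bounded and continuous, with convex symmetric sublevel sets.

(a) If $\sqrt n\ll k\ll n$, then all estimators $(\tilde\theta,\tilde\eta)$ satisfy
$$\sup_{B<\infty}\liminf_{n\to\infty}\sup_{|b|\le B}\mathbb E_{m_{n,b}}\,\ell\Big(\sqrt k(\tilde\theta-\theta_{n,b}),\ \tfrac k{\sqrt n}(\tilde\eta-\eta_{n,b})\Big)\ge\mathbb E\,\ell(Z).$$

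(b) For every $k=o(n)$, the corresponding bound holds for $\theta$ alone, with covariance $I_1^{-1}$, even if $J,r,\eta$ are known.

(c) If $k\asymp n$, no coordinate of $(\theta,\eta)$ can be estimated with error $o_P(n^{-1/2})$ along all the sequences $m_{n,b}$.

By Theorem 2, the bounds in (a) and (b) are attained.

The threshold has a simple explanation. The sample contains of order $k^2/n$ pairs of points within $O(1/n)$ of each other. A release resets an enzyme, so the gap in such a pair probes the fast dynamics. We show that these pairs determine the mechanism. We also show that, for $k=o(n)$, the rest of the sample adds no first-order information about $\eta$.

**Example.** For the classical scheme $r=1$, formula (3) below gives
$$g_m(t,s)=1-J^{-1}e^{-\kappa_1(z(t)+\theta_2)s}.$$
For $\sqrt n\ll k\ll n$, the binding rate $\kappa_1$ is estimated with optimal asymptotic relative variance $n/(k^2I)$, where
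$$I=2\sum_{j\ge2}\frac1{j^3J^j}\int_0^T\frac{\varphi_\theta(t)^2}{\kappa_1(z(t)+\theta_2)}\,dt .$$

**Borrowed ideas.** Fitting an intensity first and a pair correlation second is a standard method in spatial statistics [G, WG]. Reading $J$ from $\gamma(y,0)=1-1/J$ is the antibunching principle used in optics to count emitters. The inversion in Proposition 5 uses the classical Euclidean algorithm for tridiagonal matrices; compare [RGS]. The use of Hilbert's projective metric for filter stability follows [AZ, LO].

**Conventions.** Constants $c,C>0$ may change from line to line. They do not depend on $n$ or $k$, and they are uniform over compact sets of mechanisms.

## 2. The frozen chain and identifiability

Fix $(J,r)$. Let $w=(\kappa,y)$ range over a compact box in $(0,\infty)^{2r+2}$, and let $p\in[0,1/2]$. The positive off-diagonal entries of $Q_y-pD$ form a fixed strongly connected directed graph $\Gamma$ on $\mathcal X$. Let $d(x,x')$ be its directed distance. Let $\omega$ be the Perron eigenvalue of $Q_y-pD$, and put
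$$K_s=e^{-\omega s}e^{s(Q_y-pD)}.$$
For $p=0$ this is $e^{sQ_y}$.

**Lemma 4.** The function $\log K_s(x,x')-d(x,x')\log(s\wedge1)$, and each of its derivatives in $(w,p)$, is bounded uniformly in $s>0$. For $s\ge1$, the function $\log\big(e^{sQ_y}(x,x')/\pi_y(x')\big)$ and each of its $w$-derivatives is $O(e^{-cs})$.

*Proof.* The power series of $K_s(x,x')$ starts at order $s^{d(x,x')}$. Its leading coefficient is a positive sum over shortest paths. So $K_s(x,x')/s^{d(x,x')}$ is smooth and strictly positive for $s$ in any compact interval $[0,L]$.

By Perron–Frobenius and compactness, $\omega$ is simple and all other eigenvalues have real part at most $\omega-2c$. The resolvent contour formula gives $K_s=\Pi+O(e^{-cs})$, also after differentiation in $(w,p)$. The Perron projection $\Pi$ is smooth, has positive entries, and equals $\mathbf 1\pi_y$ at $p=0$. This handles large $s$. ∎

The function $\gamma$ is a positive combination of entries of $e^{sQ_y}$. Lemma 4 therefore gives, for all $s>0$,
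$$|\gamma-1|\le Ce^{-cs},\qquad|\partial_w^j\log\gamma|\le C_je^{-cs}\quad(j\ge1).\tag{2}$$

In the frozen chain the enzymes are independent, and each has stationary release rate $h/J$. Let $\nu_y(s)$ be the mean release rate at time $s$ of one enzyme started in state $0$. Just after a stationary release, one enzyme is in state $0$ and the others are stationary. Hence
$$\gamma(y,s)=1-\frac1J+\frac{\nu_y(s)}{h(y)},\qquad\nu_y(0)=0.\tag{3}$$

**Proposition 5.** The maps $\theta\mapsto\varphi_\theta$ and $m\mapsto q_m$ are injective, the latter on the set of all mechanisms. The matrices $I_1$ and $I_2$ are positive definite.

*Proof.* As in [GK], differentiate at $t=0$:
$$c_1:=-(\log\varphi_\theta)'(0)=\frac{\theta_1\theta_2}{(1+\theta_2)^2},\qquad c_2:=-(\log\varphi_\theta)''(0)=\frac{2\theta_1^2\theta_2}{(1+\theta_2)^4}.$$
Then $\theta_2=2c_1^2/c_2$ and $\theta_1=c_1(1+\theta_2)^2/\theta_2$. This smooth left inverse gives injectivity. It also shows that no nonzero directional derivative of $\log\varphi_\theta$ vanishes identically, so $I_1>0$.

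Since $q_m(t,\infty)=\varphi_\theta(t)^2$, the function $q_m$ determines $\theta$, $h$ and $z$. It therefore determines $\gamma(y,\cdot)$ for every $y\in[z(T),1]$. By (3) it determines $J$ and these $\nu_y$.

Let $F_y(x)$ be the Laplace transform of the time one enzyme takes from state $0$ to its first release. By the renewal equation, $\nu_y$ has Laplace transform $F_y/(1-F_y)$. So $F_y$ is determined.

Put $\kappa_{r+1}=\kappa_P$ and define monic polynomials by $\chi_{r+1}=1$, $\chi_r=x+\kappa_{-r}+\kappa_P$ and
$$\chi_i=(x+\kappa_{-i}+\kappa_{i+1})\chi_{i+1}-\kappa_{i+1}\kappa_{-(i+1)}\chi_{i+2},\qquad1\le i<r.\tag{4}$$
The single-enzyme generator killed at release is tridiagonal, with characteristic polynomial $(x+\kappa_1y)\chi_1-\kappa_1y\kappa_{-1}\chi_2$. The transform $F_y$ is $\kappa_P$ times the $(0,r)$ entry of its resolvent. Cramer's rule gives
$$\frac y{F_y(x)}=\frac{x\chi_1}{\beta}+y\,\frac{\kappa_1(\chi_1-\kappa_{-1}\chi_2)}{\beta},\qquad\beta=\kappa_1\kappa_2\cdots\kappa_{r+1}.\tag{5}$$

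Two values of $y$ determine both polynomials on the right. The first has degree $r+1$ and yields $r$, $\beta$ and $\chi_1$. The second then yields $\kappa_1$, $\kappa_{-1}$ and $\chi_2$, by taking leading coefficients.

Suppose $\chi_i,\chi_{i+1},\kappa_{-i}$ are known, and divide $\chi_i$ by $\chi_{i+1}$. The quotient gives $\kappa_{i+1}$. If $i<r$, then by (4) the remainder gives $\kappa_{-(i+1)}$ and $\chi_{i+2}$. Induction recovers every rate.

For fixed $r$ this reconstruction is rational in the coefficients of (5), with nonvanishing denominators. Now suppose $b\cdot\partial_\eta g_m\equiv0$. Then the derivatives of $\nu_y$, of $F_y$, and of the coefficients of (5) vanish in that direction. So does the derivative of $\kappa$, which forces $b=0$. Thus $I_2>0$. ∎

## 3. The empirical pair measure

Let $\mathbb P$ be the law of the trajectory on $[0,nT]$. Let $\mathbb P^\circ$ be the *decoupled* law, in which the binding rate is $\kappa_1z(u/n)$.

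**Lemma 6.** We have $\mathbb E\sup_{u\le nT}|S(u)/n-z(u/n)|^2\le C/n$ and $\mathrm{KL}(\mathbb P\,\|\,\mathbb P^\circ)\le C$.

*Proof.* For every $y\in[0,1]$, including $y=0$, the generator $Q_y$ has exactly one closed class. So
$$f_y=(\mathbf 1\pi_y-Q_y)^{-1}(a-h(y)\mathbf 1)$$
is smooth on $[0,1]$ and solves $a+Q_yf_y=h(y)\mathbf 1$.

Apply Dynkin's formula to $N(u)+f_{S(u)/n}(X(u))$. The jump rates are bounded, and a jump changes $S/n$ by at most $1/n$. Thus for $u\le nT$,
$$N(u)=\int_0^uh(S(v)/n)\,dv+M(u)+O(1),$$
where $M$ is a martingale with $\mathbb EM(nT)^2\le Cn$. Since $S(u)=n-N(u)+O(1)$, the inequalities of Doob and Grönwall give the first claim.

Only the binding rates differ between the two laws. Writing $y=S(u)/n$ and $z=z(u/n)\ge z(T)>0$,
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb P^\circ)\le J\kappa_1\,\mathbb E\int_0^{nT}\Big(y\log\frac yz-y+z\Big)du\le J\kappa_1\,\mathbb E\int_0^{nT}\frac{(y-z)^2}z\,du\le C.\qquad∎$$

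Every event $A$ satisfies $\mathbb P(A)\log(1/\mathbb P^\circ(A))\le\mathrm{KL}(\mathbb P\,\|\,\mathbb P^\circ)+\log2$. Consequently, **every $O_P$ or $o_P$ bound under $\mathbb P^\circ$ also holds under $\mathbb P$**. This remains true after adjoining the randomness used for sampling.

Let $u_1<\dots<u_N$ be all the release times, and define
$$V_1(f)=\sum_if(u_i/n),\qquad V_2(\psi)=\sum_{i<j}\psi(u_i/n,u_j-u_i).$$
Fix $\alpha>0$. Call measurable $f$ and $\psi$ *admissible* if $|f|\le1$ and $|\psi(t,s)|\le e^{-\alpha s}$. Constants may depend on $\alpha$.

**Lemma 7.** For admissible $f,\psi$,
$$\mathbb E^\circ\Big|V_1(f)-n\Phi\int f\varphi_\theta\Big|^2+\mathbb E^\circ\big|V_2(\psi)-n\Phi^2q_m(\psi)\big|^2\le Cn .$$

*Proof.* Under $\mathbb P^\circ$, $X$ is a Markov chain. Let $P_{u,v}$ be its transition matrices and $\mu_u$ its marginals. The entries of $P_{u,u+1}$ are bounded below, so any two rows of $P_{u,v}$ differ by $O(e^{-c(v-u)})$. With $Q=Q_{z(u/n)}$, Duhamel's formula reads
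$$\mu_u=\mu_0e^{uQ}+\int_0^u\mu_v(Q_{z(v/n)}-Q)e^{(u-v)Q}\,dv .$$
The vector $\mu_v(Q_{z(v/n)}-Q)$ has sum zero and norm $O((u-v)/n)$. Hence $\mu_u=\pi_{z(u/n)}+O(e^{-cu}+1/n)$. Similarly, $P_{u,u+s}=e^{sQ}+O(s^2/n)$.

The factorial moment densities of the releases, at times $v_1<\dots<v_l$, are
$$\rho_l=\mu_{v_1}DP_{v_1,v_2}D\cdots P_{v_{l-1},v_l}D\mathbf 1\le(J\kappa_P)^l.$$
Therefore
$$\rho_1(u)=\Phi\varphi_\theta(u/n)+O(e^{-cu}+1/n),$$
$$\rho_2(u,u+s)=\Phi^2q_m(u/n,s)+O\big(e^{-cu}+(1+s^2)/n\big).$$
Integration gives the two stated means, up to $O(1)$.

In $\operatorname{Var}V_2$, pairs sharing a point contribute $O(n)$, because $\rho_2$ and $\rho_3$ are bounded. Now take two pairs spanning intervals $[u,u+s]$ and $[u',u'+s']$ at distance $L\ge0$ from each other. The mixing bound gives $|\rho_4-\rho_2\rho_2|\le Ce^{-cL}$. Integrating over $u'$ gives $C(1+s+s')$. Integrating this against $e^{-\alpha(s+s')}\,ds\,ds'\,du$ gives $O(n)$. For $V_1$, use $|\rho_2(u,v)-\rho_1(u)\rho_1(v)|\le Ce^{-c|u-v|}$. ∎

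From the data, form
$$\hat\varphi(f)=\frac1{\bar k}\sum_if(t_i),\qquad\hat q(\psi)=\frac n{\bar k^2}\sum_{t_i<t_j}\psi\big(t_i,\,n(t_j-t_i)\big).$$
When the true mechanism is $m_n\to m$, set
$$G_1(f)=\sqrt k\Big(\hat\varphi(f)-\int f\varphi_{\theta_n}\Big),\qquad G_2(\psi)=\frac k{\sqrt n}\big(\hat q(\psi)-q_{m_n}(\psi)\big).$$

**Proposition 8.**

(a) Let $f_\vartheta,\psi_\vartheta$ depend smoothly on $\vartheta$ in a compact box. Suppose that they and each of their $\vartheta$-derivatives are admissible up to a constant factor. Then $\sup_\vartheta|G_1(f_\vartheta)|$ and $\sup_\vartheta|G_2(\psi_\vartheta)|$ are $O_P(1)$. Also, $\sum_i2^{-i}|G_2(\psi_i)|=O_P(1)$ for any admissible sequence $(\psi_i)$.

(b) Let $f,\psi$ be admissible. If $k=o(n)$, then $G_1(f)\Rightarrow\mathcal N(0,\operatorname{Var}_{\varphi_\theta}f)$. If also $k/\sqrt n\to\infty$, then $G_2(\psi)$ converges jointly with it to an independent $\mathcal N(0,q_m(\psi^2))$ variable.

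*Proof.* We work on $\Omega=\{|N-n\Phi|\le n\Phi/2\}$, whose probability tends to one. On $\Omega$ we have $\bar k\asymp k$ and $p:=\bar k/N\asymp k/n$. Condition on the trajectory and put
$$f_i=f(u_i/n)-V_1(f)/N,\qquad\psi_{ij}=\psi_{ji}=\psi(u_i/n,u_j-u_i)\quad(i<j).$$

*Step 1: Bernoulli sampling.* Order the releases uniformly at random and take the first $\bar k$ as the sample. Independently draw $M\sim\mathrm{Bin}(N,p)$. The indicators $\xi_i$ of the first $M$ releases are i.i.d. Bernoulli$(p)$.

The two samples are nested. Their sums of the $f_i$ differ by a centred sum over a uniform subset of size $|M-\bar k|$. This difference has second moment at most $C\,\mathbb E|M-\bar k|\le C\sqrt k$. Their sums of the $\psi_{ij}$ differ in $L^1$ by at most
$$\frac{\mathbb E|M(M-1)-\bar k(\bar k-1)|}{N(N-1)}\,V_2(|\psi|)\le Ck^{3/2}n^{-2}V_2(|\psi|).$$

*Step 2: decomposition.* With $\bar\xi_i=\xi_i-p$,
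$$\sum_{i<j}\psi_{ij}\xi_i\xi_j=p^2V_2(\psi)+p\sum_i\bar\xi_i\sum_{j\ne i}\psi_{ij}+\sum_{i<j}\psi_{ij}\bar\xi_i\bar\xi_j.$$
The middle term has conditional variance at most $p^3\sum_i(\sum_{j\ne i}\psi_{ij})^2$. The last sum has $\mathbb P^\circ$-mean $O(n)$, because $\rho_2$ and $\rho_3$ are bounded. By Lemma 7, $nV_2(\psi)/N^2-q_{m_n}(\psi)$ and $V_1(f)/N-\int f\varphi_{\theta_n}$ are $O(n^{-1/2})$ in $L^1(\Omega,\mathbb P^\circ)$. Combining these bounds,
$$G_1(f)=\frac{\sqrt k}{\bar k}\sum_if_i\bar\xi_i+R_1,\qquad G_2(\psi)=\frac{k\sqrt n}{\bar k^2}\sum_{i<j}\psi_{ij}\bar\xi_i\bar\xi_j+R_2,\tag{6}$$
where $\mathbb E^\circ[(|R_1|+|R_2|)\mathbf 1_\Omega]\le C(k^{-1/4}+\sqrt{k/n})$.

The two sums in (6) are conditionally centred and uncorrelated. Their conditional variances are $p(1-p)\sum_if_i^2$ and $p^2(1-p)^2V_2(\psi^2)$. Thus, uniformly over admissible functions,
$$\mathbb E^\circ\big[(|G_1(f)|+|G_2(\psi)|)\mathbf 1_\Omega\big]\le C.\tag{7}$$
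On a box in $\mathbb R^d$, the fundamental theorem of calculus gives $\sup|H|\le C\sum_{j\in\{0,1\}^d}\int|\partial^jH|$ for smooth $H$. Apply this to $\vartheta\mapsto G_1(f_\vartheta)$ and $\vartheta\mapsto G_2(\psi_\vartheta)$. Then (7) and Fubini's theorem prove (a) under $\mathbb P^\circ$, hence under $\mathbb P$.

*Step 3: normality.* Let $k=o(n)$. Then $p\to0$, $\bar k=k$ eventually on $\Omega$, and $R_1,R_2=o_P(1)$. By Lemma 7, the conditional variances of the main terms in (6) converge in probability to the stated values. Lindeberg's theorem handles $G_1$ alone.

For the joint limit, cut $[0,nT]$ into blocks of length $L=(k^2/n)^{1/8}\to\infty$. The sum of $\psi_{ij}^2$ over pairs in different blocks has $\mathbb P^\circ$-mean $O(n/L)$. Deleting these pairs changes $G_2$ by $o_P(1)$.

After this deletion, any linear combination of the main terms is a sum of conditionally independent centred block variables. By Minkowski's inequality, a block with $N_b$ releases has conditional fourth moment at most $CN_b^8(p/k^2+p^2n^2/k^4)$. Releases are dominated by a Poisson process of rate $J\kappa_P$, so $\sum_bN_b^8=O_P(nL^7)$. The fourth moments therefore sum to $O_P(L^7n/k^2)=o_P(1)$. Lyapunov's theorem, applied conditionally on the trajectory, proves (b). ∎

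## 4. The estimators and the proof of Theorem 2

**The reduced parameter.** By Proposition 8(a), the function $\theta'\mapsto\hat\varphi(\log\varphi_{\theta'})$ converges in probability in $C^2$ to $\theta'\mapsto\int\varphi_\theta\log\varphi_{\theta'}$, on a box containing $\Theta$. By Proposition 5, the limit has its unique maximum at $\theta$, with nonsingular Hessian $-I_1$. So $\hat\theta\to\theta$ in probability. Expanding the score at $\theta_n$ gives
$$\sqrt k(\hat\theta-\theta_n)=I_1^{-1}G_1(\partial_\theta\log\varphi_\theta)+o_P(1).\tag{8}$$
Here we replaced the score at $\theta_n$ by the score at $\theta$ inside $G_1$. This costs $O_P(|\theta_n-\theta|)$, by Proposition 8(a) applied to derivatives. Part (a) follows.

**The integers and a preliminary estimate.** Now let $k/\sqrt n\to\infty$. Enumerate the functions $(t/T)^je^{-ls}$, with integers $j\ge0$ and $l\ge1$, as $\psi_1,\psi_2,\dots$. Put
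$$\operatorname{dist}(q,q')=\sum_i2^{-i}|q(\psi_i)-q'(\psi_i)|.$$
These integrals are the moments of the finite measure $e^{-s}q$ in the bounded variables $(t/T,e^{-s})$, so they determine $q$. Thus $m\mapsto q_m$ is continuous and injective for this distance.

Let $\mathcal M_i$ be the compact set of mechanisms with $J,r\le i$ and all rates in $[1/i,i]$. Take the first $i$ such that
$$\min_{m'\in\mathcal M_i}\operatorname{dist}(\hat q,q_{m'})\le(\sqrt n/k)^{1/2},$$
and let $\check m$ be a minimizer. Define $\hat J,\hat r$ as its integer components, and let $\check\eta$ be its $\eta$-coordinate. We make measurable selections, and assign a fixed default whenever an estimator is undefined.

Some $\mathcal M_{i_0}$ contains $m_n$ for all large $n$. Proposition 8(a) gives $\operatorname{dist}(\hat q,q_{m_n})=O_P(\sqrt n/k)$. So, with probability tending to one, $\check m\in\mathcal M_{i_0}$ and $\operatorname{dist}(q_{\check m},q_{m_n})\le2(\sqrt n/k)^{1/2}$. A continuous injection on a compact set has a continuous inverse. Hence $\check m\to m$ in probability, and in particular $\mathbb P(\hat J=J,\hat r=r)\to1$.

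**The efficient estimate.** Work in the model with $(\hat J,\hat r)$. For coordinates $\vartheta=(\theta',\eta')$ put
$$\psi_\vartheta=\partial_{\eta'}\log g_\vartheta,\qquad\Psi_n(\vartheta)=\hat q(\psi_\vartheta)-q_\vartheta(\psi_\vartheta).$$
Define $\hat\eta$ as the root of $\Psi_n(\hat\theta,\cdot)$ nearest to $\check\eta$.

We may assume $(\hat J,\hat r)=(J,r)$. By (2), Proposition 8(a) applies to $\psi_\vartheta$ and its derivatives. So, near $(\theta,\eta)$, $\Psi_n$ converges in probability in $C^1$ to $(q_m-q_\vartheta)(\psi_\vartheta)$. This limit vanishes at $(\theta,\eta)$ and has $\eta'$-derivative $-I_2$ there.

By the inverse function theorem, with probability tending to one $\Psi_n(\hat\theta,\cdot)$ has exactly one root in a small fixed ball about $\eta$, and this root tends to $\eta$. Since $\check\eta\to\eta$, this root is $\hat\eta$. Expanding at $(\theta_n,\eta_n)$ gives
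$$0=\frac{\sqrt n}kG_2(\psi_{\theta_n,\eta_n})+O_P(k^{-1/2})-(I_2+o_P(1))(\hat\eta-\eta_n).$$
Therefore
$$\frac k{\sqrt n}(\hat\eta-\eta_n)=I_2^{-1}G_2(\psi_{\theta,\eta})+O_P\big(\sqrt{k/n}\big)+o_P(1).\tag{9}$$
Equations (8) and (9), with Proposition 8, prove part (b). The claim about $\kappa$ follows because $k^{-1/2}\le\sqrt n/k$. ∎

## 5. The likelihood of a sparse sample

The lower bounds require control of the entire likelihood. In this section $k=o(n)$.

### 5.1 A dominating experiment

Put
$$p=p_m=\frac{k+k^{2/3}}{n\Phi},\qquad\delta=(nk)^{-1/4}.$$
Then $p\asymp k/n\to0$, $\delta\to0$, $n\delta^2\to\infty$ and $k\delta^2=\sqrt{k/n}\to0$.

In the binding rate, replace $S(u)/n$ by its nearest point in $[z(u/n)-\delta,\,z(u/n)+\delta]$. By Lemma 6, this *clipping* changes the trajectory law by at most $C/(n\delta^2)\to0$ in total variation. Retain each release independently with probability $p$. Let $Y\subset(0,nT]$ be the retained set and $\mathcal B^m$ its law.

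By Lemma 6, $N=n\Phi+O_P(\sqrt n)$, so $|Y|=k+k^{2/3}+O_P(\sqrt k)$. Given the trajectory and the event $|Y|\ge k$, a uniform $k$-subset of $Y$ is a uniform $k$-subset of the releases. We obtain the following reduction.

**(R)** Choosing $k$ points of $Y$ at random and dividing by $n$ maps $\mathcal B^m$ to a law within $o(1)$ of $\mathcal L^m_{n,k}$ in total variation, locally uniformly in $m$. This operation does not depend on $m$.

Let $\lambda_m(u)$ be the intensity of $Y$ in its own filtration. It is given by Bayes' formula for the hidden Markov chain $(X(u),N(u))$. Between points of $Y$, the unnormalized conditional law solves the forward equation of the chain killed at retained releases. At a point of $Y$, it is multiplied by the matrix of retained release rates.

Sum these equations over the value of $N(u)$. Since $Q_y$ is affine in $y$, the resulting row vector $\sigma_u$ on $\mathcal X$ satisfies, up to irrelevant scalar factors,
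$$\dot\sigma_u=\sigma_uA_u\ \text{ off }Y,\qquad\sigma_u=\sigma_{u-}D\ \text{ on }Y,\qquad\lambda_m(u)=p\,\frac{\sigma_{u-}a}{\sigma_{u-}\mathbf 1}.\tag{10}$$
Row $x$ of $A_u$ is row $x$ of $Q_y-pD$, where $y$ is the conditional mean of the clipped substrate level given $X(u)=x$ and the past of $Y$. In particular,
$$\|A_u-(Q_{z(u/n)}-pD)\|\le C\delta.\tag{11}$$
These formulas define $\lambda_m$ for every finite configuration $Y$, and $0<\lambda_m(u)\le Cp$ for $u>0$.

### 5.2 Stability of the filter

For nonzero nonnegative vectors with the same support, Hilbert's projective distance is
$$d_H(\sigma,\sigma')=\max_x\log\frac{\sigma(x)}{\sigma'(x)}-\min_x\log\frac{\sigma(x)}{\sigma'(x)},$$
with $x$ ranging over the support. For positive vectors it bounds the difference between $\log(\sigma a/\sigma\mathbf 1)$ and $\log(\sigma'a/\sigma'\mathbf 1)$.

We use Birkhoff's theorem [B]. Multiplication by a nonnegative matrix does not increase $d_H$. Multiplication by a matrix with all entries in $[c,C]$ contracts $d_H$ by a factor less than one that depends only on $c/C$.

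Consider measurable matrix functions whose diagonal is bounded and whose off-diagonal entries lie in $[c,C]$ on $\Gamma$ and vanish elsewhere. Their propagators over unit time have a common contraction factor $\tau\in(0,1)$. Given $Y$ and $u$, put
$$n_j=|Y\cap[u-j,u-j+1)|,\qquad W_u=\sum_{j\ge1}j(1+n_j)\,\tau^{\#\{l<j:\ n_l=0\}}.$$

**Lemma 9.** Let $\sigma,\sigma'$ solve the recursion in (10) with the same initial vector and the same $Y$, for matrix functions $A,A'$ in this class. If $\|A_v-A'_v\|\le\varepsilon(1+u-v)$ for $v<u$, then $d_H(\sigma_{u-},\sigma'_{u-})\le C\varepsilon W_u$.

*Proof.* Take a stretch of length $L\le1$ inside $[u-j,u-j+1)$ with no point of $Y$ in its interior. We claim that corresponding entries of the two propagators over this stretch have ratio $e^{O(\varepsilon j)}$, however small $L$ is.

For $\zeta\in[0,1]$ put $B^\zeta=(1-\zeta)A+\zeta A'+C_0\mathrm{Id}$, with $C_0$ so large that the diagonal is at least $1$. Then $|\partial_\zeta B^\zeta|\le C\varepsilon jB^\zeta$ entrywise. Write the propagator of $B^\zeta$ as $\sum_lT_l$, where $T_l$ is the $l$-fold time-ordered integral. Then $|\partial_\zeta T_l|\le C\varepsilon j\,lT_l$ entrywise.

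Fix an entry $(x,x')$ and let $d=d(x,x')$. At this entry $T_l=0$ for $l<d$, $T_d\ge cL^d$, and $T_l\le(CL)^l/l!$. Hence $\sum_llT_l\le CL^d\le C'\sum_lT_l$. Integrating the logarithmic derivative over $\zeta$ proves the claim.

The $j$th interval contains at most $1+n_j$ such stretches, each adding at most $C\varepsilon j$ to $d_H$. Multiplication by $D$ adds nothing. Each later empty unit interval contracts the accumulated distance by $\tau$. Summing over $j$ proves the lemma. ∎

For fixed $(J,r)$, the matrices $D$ of different mechanisms are proportional. So Lemma 9 also compares filters with different $\kappa$.

### 5.3 Expansion of the intensity

Let $s_1\le s_2$ be the distances from $u$ to the last and second-last points of $Y$ before $u$. Either is set equal to $u$ if the point does not exist. Put
$$W_u^*=W_{u-s_2},\qquad\Lambda_m(t,s)=h(z(t))\,g_m(t,s).$$

**Proposition 10.** For every configuration $Y$ and every $u\in(0,nT]$,
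$$|\lambda_m(u)/p-\Lambda_m(u/n,s_1)|\le C(\delta W_u+p+e^{-cs_2}).\tag{12}$$
If $m'$ has the same $(J,r)$, with $|\kappa'-\kappa|\le C\varepsilon$ and $|\theta'-\theta|\le Ck^{-1/2}$, then
$$\left|\log\frac{\lambda_{m'}(u)}{\lambda_m(u)}-\log\frac{p_{m'}\Lambda_{m'}(u/n,s_1)}{p_m\Lambda_m(u/n,s_1)}\right|\le C\big(\delta W_u+\varepsilon p+\varepsilon W_u^*e^{-cs_2}\big).\tag{13}$$

*Proof. Step 1: freezing.* Fix $u$. Replace $A_v$, for all $v<u$, by the constant matrix $Q_{z(u/n)}-pD$. Do the same for $m'$, using its own $\kappa'$ and its own solution of the ODE, but the same $p=p_m$.

We have $|p_{m'}-p_m|\le C\sqrt k/n\le C\delta$. By (11), the matrices therefore change by at most $C\delta(1+u-v)$. Lemma 9 gives
$$\log\frac{\lambda_m(u)}{p_m}=\log F(w,\mu)+O(\delta W_u),\qquad F(w,\mu)=\frac{\mu K_{s_2-s_1}DK_{s_1}a}{\mu K_{s_2-s_1}DK_{s_1}\mathbf 1}.\tag{14}$$
Here $w=(\kappa,z(u/n))$, and $\mu$ is the frozen filter just after time $u-s_2$. If $Y$ has no point before $u$, the factor $K_{s_2-s_1}D$ is omitted. The same formula holds for $m'$ with some $w',\mu'$, where $|w'-w|\le C\varepsilon$.

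*Step 2: a $C^1$ estimate with $\mu$ held fixed.* For positive functions of $w$ and bounded $\epsilon$, write $U\approx_\epsilon U'$ if $\|\log(U/U')\|_{C^1}\le C\epsilon$. Among functions with bounded logarithmic gradient, this relation is preserved by products, quotients and finite sums. For sums, note that $\nabla\log\sum U_i$ is the average of the $\nabla\log U_i$ with weights $U_i/\sum U_j$, and that these weights change by factors $e^{O(\epsilon)}$.

By Lemma 4, entrywise,
$$K_s\approx_pe^{sQ_y}\quad(s>0),\qquad e^{sQ_y}\approx_{e^{-cs}}\mathbf 1\pi_y\quad(s\ge1).$$
First replace each $K_s$ in $F$ by $e^{sQ_y}$. If $s_2\ge2$, one of the durations $s_2-s_1$ and $s_1$ is at least $s_2/2\ge1$. Replace the corresponding factor by $\mathbf 1\pi_y$.

If that duration is $s_2-s_1$, the result is exactly $\pi_yDe^{s_1Q_y}a/h(y)=h(y)\gamma(y,s_1)$. If it is $s_1$, the result is $h(y)$, and $h(y)\approx_{e^{-cs_1}}h(y)\gamma(y,s_1)$. Thus, uniformly in $\mu$,
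$$F(\cdot,\mu)\approx_{p+e^{-cs_2}}h\,\gamma(\cdot,s_1)\qquad(s_2\ge2).\tag{15}$$
For all $s_2$, both sides of (15) are bounded and have bounded logarithmic gradient. This covers the case $s_2<2$ in what follows. Since $\lambda_m/p$ is also bounded, (14) and (15) give (12).

*Step 3: changing the mechanism.* By Step 2, the increments of $\log F(\cdot,\mu)$ and of $\log(h\gamma(\cdot,s_1))$ between $w$ and $w'$ differ by at most $C\varepsilon(p+e^{-cs_2})$.

Lemma 9 at time $u-s_2$ gives $d_H(\mu,\mu')\le C\varepsilon W_u^*$. The interval $(u-s_2,u)$ contains at least $s_2-2$ disjoint unit stretches free of points. Hence
$$|\log F(w',\mu')-\log F(w',\mu)|\le C\varepsilon W_u^*\tau^{s_2-2}.$$
Together with (14), these bounds prove (13). ∎

**Lemma 11.** Under any law for which $Y$ has predictable intensity at most $Cp$, and for fixed $l\ge0$ and $c>0$,
$$\mathbb EW_u^l\le C',\qquad\mathbb E[W_u^le^{-cs_1}]\le C'(p+e^{-cu}),\qquad\mathbb E[(W_u^*)^le^{-cs_2}]\le C'(p^2+e^{-cu}).$$

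*Proof.* Realize $Y$ as a subset of a Poisson process $\mathcal P$ of rate $Cp$. Adding a point cannot decrease $W_u$, and multiplies it by at most $2/\tau$. For $\mathcal P$, the counts $n_j$ are independent Poisson variables with bounded means. So the $j$th term of $W_u(\mathcal P)$ decays exponentially in $j$ in every $L^l$. This proves the first bound.

For the other two, use
$$e^{-cs_1}\le e^{-cu}+\sum_{v\in\mathcal P,\ v<u}e^{-c(u-v)},$$
$$(W_u^*)^le^{-cs_2}\le Ce^{-cu}+\sum_{v,v'\in\mathcal P,\ v<v'<u}W_v(\mathcal P)^le^{-c(u-v)},$$
and apply Mecke's formula for sums over points and pairs of a Poisson process. ∎

Integrated over $u\in[0,nT]$, the three bounds are $O(n)$, $O(k)$ and $O(kp+1)$ respectively.

## 6. Proof of Theorem 1

**At and below the threshold.** Consider two point process laws with bounded predictable intensities $\lambda,\lambda'$. Their densities are $\prod_{u\in Y}\lambda(u)\,e^{-\int\lambda}$ and $\prod_{u\in Y}\lambda'(u)\,e^{-\int\lambda'}$. Let $\mathbb E_*$ refer to the law with intensity $\sqrt{\lambda\lambda'}$. Multiplying the square roots of the densities and using Jensen's inequality, the Hellinger affinity satisfies
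$$\mathcal A=\mathbb E_*\exp\Big(-\tfrac12\int(\sqrt\lambda-\sqrt{\lambda'})^2du\Big)\ge\exp\Big(-\tfrac12\mathbb E_*\int(\sqrt\lambda-\sqrt{\lambda'})^2du\Big).\tag{16}$$
The total variation distance is at most $\sqrt{1-\mathcal A^2}$.

Let $k=o(n)$ and put $\lambda_0(u)=p\,h(z(u/n))\ge cp$. This deterministic intensity depends on $m$ only through $\theta$. The operation in (R) maps the Poisson process with intensity $\lambda_0$ to within $o(1)$ of $\varphi_\theta^{\otimes k}$. By (2) and (12),
$$|\lambda_m-\lambda_0|\le Cp(\delta W_u+p+e^{-cs_1}).\tag{17}$$
Use $(\sqrt{\lambda_m}-\sqrt{\lambda_0})^2\le(\lambda_m-\lambda_0)^2/\lambda_0$ and Lemma 11. Under any law with intensity at most $Cp$,
$$\mathbb E\int(\sqrt{\lambda_m}-\sqrt{\lambda_0})^2du\le C(k\delta^2+kp)\le C\big(\sqrt{k/n}+k^2/n\big).\tag{18}$$

If $k=o(\sqrt n)$, then (16), (18) and (R) give $\|\mathcal L^m_{n,k}-\varphi_\theta^{\otimes k}\|_{\rm TV}\to0$.

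If $m'$ has the same $\theta$, it has the same $p$ and $\lambda_0$. By the triangle inequality, (18) then holds with $\lambda_{m'}$ in place of $\lambda_0$. So the affinity of $\mathcal B^m$ and $\mathcal B^{m'}$ tends to one if $k=o(\sqrt n)$, and is bounded below if $k=O(\sqrt n)$. With (R), this proves the first two claims of (c). The third follows from the consistency of $\check m$ in Section 4.

**Sharpness.** By (3), there is $s_0>0$ such that $g_m(t,s)\le1-1/(2J)$ for all $t$ and all $s\le s_0$. Let $\psi=\mathbf 1\{s\le s_0\}$, and let $U$ count the sampled pairs at distance at most $s_0/n$. Under $\varphi_\theta^{\otimes k}$, counting pairs and triples gives
$$\mathbb EU\sim\frac{k^2}n\,s_0\int\varphi_\theta^2,\qquad\operatorname{Var}U\le\mathbb EU+Ck^3/n^2.$$

Suppose $k/\sqrt n\to\infty$. Under the product law, $\hat q(\psi)\to s_0\int\varphi_\theta^2$ in probability. Under the true law, Proposition 8 gives
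$$\hat q(\psi)\to q_m(\psi)\le\Big(1-\frac1{2J}\Big)s_0\int\varphi_\theta^2.$$
So the distance tends to one.

Suppose only that $k/\sqrt n\not\to0$. Subsampling cannot increase total variation. Along a subsequence we may therefore assume $k\sim c_0\sqrt n$, with $c_0>0$ so small that $\beta:=c_0^2s_0\int\varphi_\theta^2<1/(2J)$. Under the product law,
$$\mathbb P(U\ge1)\ge\frac{(\mathbb EU)^2}{\mathbb EU^2}\ge\frac\beta{1+\beta}+o(1).$$
Under the true law, the conditional probability of $\{U\ge1\}$ given the trajectory is at most $(k/N)^2V_2(\psi)$. Lemmas 6 and 7 then give $\mathbb P(U\ge1)\le(1-1/(2J))\beta+o(1)$. Since $1-1/(2J)<1/(1+\beta)$, the distance does not tend to zero. This completes (a).

**The surrogate.** The first bound of Lemma 6 holds for the surrogate, by the same proof without the corrector $f_y$. Clip $S/n$ in its death rate and thin as before. The intensity of the retained points is then within $Cp\delta$ of $\lambda_0$. By (16), their affinity with the Poisson process is at least $e^{-Ck\delta^2}\to1$.

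So for *every* $k=o(n)$, the surrogate sample is within $o(1)$ of $\varphi_\theta^{\otimes k}$. Part (b) follows from (a) when $k=o(n)$. In general, first subsample to size $k\wedge\lfloor n^{3/4}\rfloor$. ∎

## 7. Proof of Theorem 3

We prove local asymptotic normality of the experiments $\mathcal B^{m_{n,b}}$. In case (a), put $\varepsilon=\sqrt n/k$. In case (b), put $b_2=0$ and $\varepsilon=k^{-1/2}$. In both cases $\varepsilon\to0$ and $\varepsilon^2kp\le C$. Expectations are under $\mathcal B^m$, and integrals in $u$ are over $[0,nT]$.

Let $f=b_1\cdot\partial_\theta\log\varphi_\theta$ and $\psi=b_2\cdot\partial_\eta\log g_m$. Define
$$\Delta(u)=\log\frac{\lambda_{m_{n,b}}(u)}{\lambda_m(u)},\qquad\Delta_0(u)=\frac{f(u/n)}{\sqrt k}+\frac{\sqrt n}k\,\psi(u/n,s_1).$$

**Step 1: linearization.** We have $p_m\Lambda_m=n^{-1}(k+k^{2/3})\varphi_\theta g_m$. So (13), (2) and Taylor's formula give
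$$|\Delta-\Delta_0|\le C\Big(\delta W_u+\varepsilon p+\varepsilon W_u^*e^{-cs_2}+k^{-1}+(k^{-1/2}+\varepsilon^2)e^{-cs_1}\Big).$$
By Lemma 11,
$$p\,\mathbb E\int|\Delta-\Delta_0|^2du\le C\Big(k\delta^2+\varepsilon^2kp^2+\varepsilon^2p+k^{-1}+(k^{-1}+\varepsilon^4)kp\Big)\to0.\tag{19}$$
The same holds for third powers, since each term gains a deterministic factor $o(1)$. Also, $p\,\mathbb E\int\Delta_0^2\,du\le C$, and $\Delta_0\to0$ uniformly. Hence
$$p\,\mathbb E\int|\Delta|^3du\to0.\tag{20}$$

**Step 2: the information.** We claim that, in probability,
$$\int\Delta_0^2\lambda_m\,du\to b_1^\top I_1b_1+b_2^\top I_2b_2=:\Sigma(b).\tag{21}$$
By (17), $\mathbb E\int|\lambda_m-\lambda_0|\,du=o(k)$. So $k^{-1}\int f^2\lambda_m\,du\to\int f^2\varphi_\theta=b_1^\top I_1b_1$. Compensated sums of bounded functions over $Y$ have variance $O(k)$. Therefore, for bounded $H$,
$$\frac1k\sum_{v\in Y}H(v/n)\to\int H\varphi_\theta\quad\text{in probability}.\tag{22}$$
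The cross term in (21) has $L^1$ norm at most $Ck^{-3/2}\sqrt n\,kp=O(\sqrt{k/n})$.

For the last term, put $\Xi=\psi^2\Lambda_m$. By (2), $|\Xi|+|\partial_t\Xi|\le Ce^{-cs}$. With errors measured in $L^1$,
$$\begin{aligned}\int\psi(u/n,s_1)^2\lambda_m\,du&=p\int\Xi(u/n,s_1)\,du+o(kp)\\&=p\int\sum_{v\in Y,\,v<u}\Xi(u/n,u-v)\,du+o(kp)\\&=p\sum_{v\in Y}\int_0^\infty\Xi(v/n,s)\,ds+o(kp).\end{aligned}$$
In the first line, (12) and Lemma 11 bound the error by $Cp(\delta k+kp+1)$. In the second, the integrands differ by at most
$$Ce^{-cu}+C\sum_{v,v'\in Y,\ v<v'<u}e^{-c(u-v)},$$
which has mean $O(e^{-cu}+p^2)$. The third line uses the bounds on $\Xi$ and $\partial_t\Xi$.

Multiply by $n/k^2$, and use (22) and $np/k\to1/\Phi$. The limit is
$$\Phi^{-1}\iint\psi^2\Lambda_m\varphi_\theta\,ds\,dt=q_m(\psi^2)=b_2^\top I_2b_2.$$
This proves (21).

**Step 3: the likelihood ratio.** We have
$$\log\frac{d\mathcal B^{m_{n,b}}}{d\mathcal B^m}=\int\Delta\,(dY-\lambda_m\,du)-\int(e^\Delta-1-\Delta)\lambda_m\,du .$$
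Both $\lambda_m$ and $e^\Delta\lambda_m$ are at most $Cp$. Therefore $|e^\Delta-1-\Delta-\Delta^2/2|\,\lambda_m\le Cp|\Delta|^3$. By (19)–(21) and the martingale isometry,
$$\log\frac{d\mathcal B^{m_{n,b}}}{d\mathcal B^m}=\int\Delta_0\,(dY-\lambda_m\,du)-\tfrac12\Sigma(b)+o_P(1).$$
The martingale on the right is linear in $b$. Its jumps tend to zero uniformly, and its predictable variation converges by (21). The martingale central limit theorem shows that it converges to $\mathcal N(0,\Sigma(b))$. This is local asymptotic normality with information $I_1\oplus I_2$ in case (a), and $I_1$ in case (b).

The Hájek–Le Cam theorem [VW, Theorem 3.11.5] states that, under local asymptotic normality with nonsingular information $I$, the local asymptotic minimax risk for estimating $b$ is at least $\mathbb E\,\ell(\mathcal N(0,I^{-1}))$. Adjoining independent randomness does not change likelihood ratios, so the bound covers randomized estimators. By (R), any estimator based on $\mathcal L_{n,k}$ gives a randomized estimator based on $\mathcal B$ whose risk differs by $o(1)$. This proves (a) and (b).

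For (c), compare the complete trajectories under $m$ and $m_{n,b}$. The total rates are bounded, and corresponding rates have constant ratios $1+O(n^{-1/2})$. The relative entropy on $[0,nT]$ is therefore $O(1)$, and no test separates the two laws consistently. An estimator of a coordinate with error $o_P(n^{-1/2})$ under both would give such a test, for any $b$ that changes this coordinate. ∎

## 8. Scope

The results use the observation model of [GK]: a fixed number of enzymes and exactly recorded times. The estimator of the microscopic parameters uses gaps of order $1/n$, so it requires a time resolution finer than one turnover. For $k\asymp n$ we have determined the optimal rate but not the optimal constant.

The numerical examples of [GK] take $n=10^6$ and $k=10^3$. This is exactly the critical scale $k^2=n$.
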